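\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\Step}[1]{\smallskip\noindent\underline{\emph{Step #1:}}\enskip}

\title{The threshold probability for tight paths and tight trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalai's conjecture, now a theorem, says that an $r$-uniform hypergraph $H$
of average codegree greater than $k-1$ contains every tight tree with $k$
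edges. We show that for $r\ge3$ this remains true after almost all edges are
deleted at random. If the average codegree is at least $k-1+\eps$, then any
given bounded-degree tight tree with $k$ edges has threshold $O(1/k)$ in the
random subhypergraph $H_p$. If the minimum positive codegree is at least
$k$, then $p\ge(\ee+\eps)/k$ suffices for a tight path with $k$ edges.
Neither result restricts the number of vertices of $H$. The complete
hypergraph shows that the order $1/k$ and the constant $\ee$ are best
possible.
\end{abstract}

\section{Introduction}

For a graph or hypergraph $H$ and $p\in[0,1]$, we write $H_p$ for the random
subhypergraph in which every edge of the \emph{host} $H$ is present
independently with probability $p$. Our hosts satisfy a degree condition
with a parameter $k$. An event holds \emph{asymptotically almost surely}
(a.a.s.) if its probability tends to $1$ as $k\to\infty$, uniformly over
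these hosts.

A graph $G$ of minimum degree $k\ge2$ has a cycle of length at least $k+1$.
Following work of Krivelevich, Lee, and Sudakov~\cite{KLS} and of
Riordan~\cite{Riordan}, Glebov, Naves, and Sudakov~\cite{GNS} proved that
such a cycle a.a.s.\ exists in $G_p$ once
$p\ge(\log k+\log\log k+\omega(1))/k$. This is the Hamiltonicity threshold
of the binomial random graph, so no host is worse than $K_{k+1}$. They asked
whether an average degree condition is enough, and for which other
properties the complete graph is the worst host. For graphs of average
degree $k$, Christoph, M\"uyesser, and Wigderson~\cite{CMW} obtained cycles
of length $(1-\eps)k$ when $p\ge C_\eps/k$, and Hou and Yin~\cite{HY}
obtained cycles of length $\Omega_\eps(k)$ when $p\ge(1+\eps)/k$.

In this paper we study both questions for $r$-uniform hypergraphs, or
\emph{$r$-graphs}. A \emph{face} of an $r$-graph $H$ is an $(r-1)$-set
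contained in at least one edge, and its \emph{codegree} is the number of
edges containing it. Let $d(H)$ and $\delta(H)$ be the average and the
minimum codegree of a face. For $r\ge3$, a construction of
Janzer~\cite{Janzer} shows that no lower bound on these parameters forces a
tight cycle. What they do force are tight trees. An $r$-graph is a
\emph{tight tree} if it can be built from one edge by repeatedly adding an
edge made of an existing face and a new vertex. The basic example is the
\emph{tight path}, whose edges are $\{i,\dots,i+r-1\}$ for $1\le i\le k$.

In 1984 Kalai (see~\cite{FF}) made a conjecture equivalent to the following:
if $d(H)>k-1$, then $H$ contains every tight tree with $k$ edges. The case
$r=2$ is the Erd\H{o}s--S\'os conjecture. Both were settled in 2026 by a
permutation argument found by GPT-6 Astra; see Adamczewski and
Bloom~\cite{AB} for graphs, and Mubayi and Verstra\"ete~\cite{MV} for
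hypergraphs. Kuang, Mubayi, and Wang~\cite{KMW} then gave a tight lower
bound on the number of copies. Our first result is a robust form of Kalai's
conjecture. The \emph{maximum degree} of a hypergraph is the largest number
of edges through one vertex.

\begin{theorem}\label{thm:trees}
For every $r\ge3$ and $\eps>0$ there is a constant $C$ with the following
property. Let $T$ be an $r$-uniform tight tree with $k$ edges and maximum
degree at most $\Delta$, and let $H$ be an $r$-graph with
$d(H)\ge k-1+\eps$. Then for every $p\in[0,1]$,
\[
 \Prob[H_p\text{ contains a copy of }T]\ge1-2^{-\lfloor pk/(C\Delta^3)\rfloor}.
\]
If $r\ge4$, then $H_p$ a.a.s.\ contains a copy of $T$ already for
$p\ge C\Delta^3/k$.
\end{theorem}

For tight paths, under the minimum degree hypothesis of~\cite{GNS}, we find
the sharp constant.

\begin{theorem}\label{thm:paths}
Fix $r\ge3$ and $\eps>0$, and let $H$ be an $r$-graph with $\delta(H)\ge k$.
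If $p\ge(\ee+\eps)/k$, then $H_p$ a.a.s.\ contains a tight path with $k$
edges.
\end{theorem}

Let $K$ be the complete $r$-graph on $k+r-1$ vertices. All its codegrees
equal $k$, and a tight tree with $k$ edges is spanning in $K$. The expected
number of copies of such a tree in $K_p$ is at most $(k+r-1)!\,p^k$, which
tends to $0$ for $p\le(\ee-\eps)/k$. Hence the complete hypergraph is
asymptotically the worst host for tight paths. Up to a constant factor, it
is also the worst host for every bounded-degree tight tree, even under an
average codegree condition.

The hypothesis of Theorem~\ref{thm:trees} cannot be weakened to $d(H)>k-1$.
Indeed, take one edge $e$, and extend each of its faces to a complete
$r$-graph using $k-1$ new vertices. The result has $d(H)>k-1$, but every
tight tree with $k$ edges uses $e$.

For $H=K$, Theorem~\ref{thm:paths} is the path version of the sharp
threshold for tight Hamilton cycles, due to Dudek and Frieze~\cite{DF} for
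$r\ge4$ and to Narayanan and Schacht~\cite{NS} for $r=3$. Robust
Hamiltonicity theorems are also known for dense hypergraphs satisfying
Dirac-type conditions, see for instance~\cite{JLS,KMP}. Our hosts, in
contrast, may be arbitrarily sparse.

With some slack in the codegree and a logarithmic loss in $p$, the method
covers all properties generated by subhypergraphs of tight trees, with no
bound on the degrees. For a family $\mc F$ of $r$-graphs, let $p_c(\mc F,H)$
be the value of $p$ for which $H_p$ contains a copy of a member of $\mc F$
with probability $1/2$.

\begin{theorem}\label{thm:general}
Fix $r\ge2$ and $\eps>0$, and let $k$ be large. Let $\mc F$ be a nonempty
family of nonempty $r$-graphs, each contained in some tight tree with $k$
edges. If $d(H)\ge(1+\eps)k$, then
$p_c(\mc F,H)\le C\log k\cdot p_c(\mc F,K)$, where $C$ depends only on $r$
and $\eps$.
\end{theorem}

The proofs use no structural information about the host. We embed the tree
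by a random greedy process, which is a continuous-time form of the basic
greedy embedding in~\cite{KMW}. The idea of analyzing it by changing the
root also comes from that paper. Our main task is to show that the resulting
copy is well spread. A further difficulty is that at the exact bound we can
only guarantee that the process succeeds with polynomially small
probability. We show that conditioning on this rare event does not move the
threshold.

Section~\ref{sec:prelim} collects the tools we need. The three theorems are
proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion}
discusses what remains open.

\subsection{Notation}

We identify a hypergraph $S$ with its edge set, so $|S|$ is its number of
edges. We write $V(S)$ for the union of its edges, $v(S)=|V(S)|$, and $c(S)$
for the number of connected components. Here two edges are adjacent if they
share a vertex. The set of faces of $H$ is $\partial H$, so
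$d(H)=r|H|/|\partial H|$. For an $(r-1)$-set $F$, let
$N(F)=\{z:F\cup\{z\}\in H\}$ and $\deg F=|N(F)|$. An \emph{embedding} of $S$
in $T$ is an injection $V(S)\to V(T)$ that maps edges to edges, and
$\emb(S,T)$ is the number of embeddings.

Throughout, $r$ and $0<\eps\le1$ are fixed and $k$ is sufficiently large.
All constants, including those implicit in $O$ and $\Omega$, depend only on
$r$ and $\eps$. Logarithms are natural, and $x_+=\max\{x,0\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

We use the standard Chernoff bounds.

\begin{lemma}\label{lem:chernoff}
Let $0<a<1$. If $X$ is binomial, then
$\Prob[|X-\E X|\ge a\E X]\le2\exp(-a^2\E X/3)$. If $X$ is a sum of at most
$k$ independent exponential variables of mean $1$, then
$\Prob[|X-\E X|\ge ak]\le2\exp(-a^2k/4)$.
\end{lemma}

The following theorem of Frankston, Kahn, Narayanan, and Park~\cite{FKNP} is
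needed only for Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:fknp}
There is an absolute constant $C$ such that the following holds. Let $A$ be
a random subset of a finite set $H$ with $|A|\le k$, where $k\ge2$, and
suppose that $\Prob[S\subseteq A]\le q^{|S|}$ for all $S$. If
$p\ge Cq\log k$, then $H_p$ contains a possible value of $A$ with
probability at least $1/2$.
\end{theorem}

\subsection{Tight trees}

An \emph{ordering} of a tight tree $T$ is a list $e_1,\dots,e_k$ of its
edges such that $e_i=f_i\cup\{x_i\}$ for $i\ge2$, where $f_i$ is a face of
an earlier edge and $x_i$ lies in no earlier edge. We call $f_2,\dots,f_k$
the \emph{attaching faces}, and write $T_j=\{e_1,\dots,e_j\}$. The next fact
is also used in~\cite{KMW}.

\begin{proposition}\label{prop:reroot}
Given an ordering of $T$ and an edge $e\in T$, there is an ordering that
starts with $e$ and has the same multiset of attaching faces.
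\end{proposition}
\begin{proof}
Join each $e_i$, $i\ge2$, to an earlier edge containing $f_i$. This gives an
auxiliary tree whose nodes are the edges of $T$. The intersections of
adjacent nodes are the attaching faces, and the nodes containing a given
vertex form a subtree. List the nodes by increasing distance from $e$. By
the subtree property, the vertex of a node that is missing from its parent
lies in no earlier node.
\end{proof}

\begin{proposition}\label{prop:clean}
If $d(H)\ge d>0$, then $H$ has a nonempty subhypergraph $H'$ with
$d(H')\ge d$ and $\delta(H')\ge d/r$.
\end{proposition}
\begin{proof}
Take a minimal nonempty $H'$ with $r|H'|\ge d|\partial H'|$. Deleting the
edges through a face of codegree less than $d/r$ would make this inequality
strict, contradicting minimality.
\end{proof}

We also need two counting bounds for an $r$-graph $T$ with $k$ edges and
maximum degree at most $\Delta$. Put $D=2\ee r\Delta$. Each edge meets at
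most $r\Delta$ others, so by the usual bound on connected subgraphs,
\begin{equation}\label{eq:animals}
 \text{each edge of $T$ lies in at most $(D/2)^s$ connected subhypergraphs
 with $s$ edges.}
\end{equation}
Embedding the components of an $r$-graph $S$ edge by edge gives
\begin{equation}\label{eq:emb}
 \emb(S,T)\le k^{c(S)}(r!\Delta)^{|S|}.
\end{equation}

\subsection{Fragmentation}

We expose $H_p$ in two rounds, as Kahn, Narayanan, and Park~\cite{KNP} did
for the square of a Hamilton cycle. The first round provides a copy of the
tree up to a small missing fragment, and the second completes one such copy.
The following lemma is the planting argument of Mossel, Niles-Weed, Sun, and
Zadik~\cite{MNSZ}.

\begin{lemma}\label{lem:fragment}
Let $A$ be a random subset of a finite set $H$, and put
$\nu(S)=\Prob[S\subseteq A]$. Let $W$ be distributed as $H_p$ and
independent of $A$. There is a random set $R\subseteq A$ such that $R\cup W$
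contains a possible value of $A$, and for every family $\mc A$ and every
$m\ge1$,
\[
 \Prob[A\in\mc A,\ |R|\ge m]\le2\sqrt\sigma,\qquad\text{where}\quad
 \sigma=\E\Big[\mathbf 1_{A\in\mc A}\sum_{S\subseteq A,\ |S|\ge m}\nu(S)p^{-|S|}\Big].
\]
Moreover, $\Prob[S\subseteq R\mid W]\le\nu(S)$ for every $S$.
\end{lemma}
\begin{proof}
Let $\mu$ be the law of $A$, and put
$Z(Y)=\sum_{A'\subseteq Y}\mu(A')p^{-|A'|}$. The law of $Y=A\cup W$ has
density $Z$ with respect to the law of $H_p$, so
$\Prob[Z(Y)\le\theta]\le\theta$ for every $\theta>0$. Choose
$A'\subseteq Y$ with probability $\mu(A')p^{-|A'|}/Z(Y)$, and set
$R=A\cap A'$. Then $A'\subseteq R\cup W$. Given $A$, a fixed set $A'$ lies
in $Y$ with probability $p^{|A'\setminus A|}$. Therefore
\[
 \Prob[A\in\mc A,\ |R|\ge m]\le\theta+\frac1\theta\,
 \E\Big[\mathbf 1_{A\in\mc A}\sum_{A':\,|A\cap A'|\ge m}\mu(A')p^{-|A\cap A'|}\Big]
 \le\theta+\frac\sigma\theta .
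\]
Now optimize $\theta$. The last assertion holds because $R\subseteq A$ and
$A$ is independent of $W$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

From now on, let
\[
 \eta=k^{-1/4},\qquad\tau=\frac{20r\log k}{k},\qquad
 \beta=k\tau^2=O\Big(\frac{\log^2k}{k}\Big).
\]
Each theorem rests on a suitable random embedding. The one for
Theorem~\ref{thm:general} is vertex-spread in the sense of Pham, Sah,
Sawhney, and Simkin~\cite{PSSS}.

\begin{lemma}\label{lem:vertexspread}
Let $r\ge2$, let $T$ be a tight tree with $k$ edges, and suppose that
$d(H)\ge(1+\eps)k$. There are a constant $C$ and a random embedding
$\varphi$ of $T$ in $H$ such that $\Prob[\varphi|_I=\psi]\le(C/k)^{|I|}$ for
all $I\subseteq V(T)$ and all $\psi\colon I\to V(H)$.
\end{lemma}

At the exact bound we prove the following.

\begin{lemma}\label{lem:treespread}
Let $r\ge3$, and let $T$ and $H$ be as in Theorem~\ref{thm:trees}. There are
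a constant $C_0$ and a random copy $A$ of $T$ in $H$ such that every
nonempty $S\subseteq H$ satisfies
\[
 \Prob[S\subseteq A]\le k^{3-r}(C_0\Delta/k)^{|S|}\beta^{c(S)-1}.
\]
\end{lemma}

For the sharp threshold we need finer estimates. Fix $0<\gamma<1$ with
$(1+\gamma)^3\ee+\gamma\le\ee+\eps$, and put $q=(1+\gamma)\ee/k$. Let $T$ be
the tight path with edges $e_i=\{i,\dots,i+r-1\}$, and let $Q\subseteq T$. A
\emph{run} of $Q$ is a maximal set of consecutive edges of $Q$, and $a(Q)$
is the number of runs. A vertex of $Q$ is \emph{initial} if it is not the
largest vertex of any edge of $Q$. Thus $Q$ has $v(Q)-|Q|$ initial vertices.
Put $w_x=3/k$ for $x\le k-k^{4/5}$ and $w_x=\tau$ for larger $x$, and define
\[
 b(Q)=q^{|Q|}\prod_{x\text{ initial in }Q}w_x .
\]
Note that $b$ is multiplicative over vertex-disjoint unions.

\begin{lemma}\label{lem:pathspread}
Suppose that $\delta(H)\ge k$. There are $\kappa=O(k^{3/4})$ and a random
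embedding $\varphi$ of the tight path $T$ in $H$ such that, for every
nonempty $Q\subseteq T$ and every $\psi\colon V(Q)\to V(H)$,
\begin{enumerate}[(i)]
\item $\Prob[\varphi|_{V(Q)}=\psi]\le\kappa\,q^{|Q|}\,\tau^{v(Q)-|Q|}(\log k)^{a(Q)\log(2r)}$;
\item $\Prob[\varphi|_{V(Q)}=\psi]\le\kappa\,b(Q)$ if $v(Q)\le\sqrt k$.
\end{enumerate}
\end{lemma}

The argument has six steps.

\Step1 We define the embedding process and write down its law.

\Step2 By changing the root, we compare every step of the process with the
first one. This bounds the running time and proves
Lemma~\ref{lem:vertexspread}.

\Step3 We bound the probability that the process extends a prescribed
partial embedding, and deduce Lemma~\ref{lem:treespread}.

\Step4 Under the minimum codegree condition, we improve the lower bound on
the success probability from order $k^{-1}$ to order $k^{-3/4}$. This gives
Lemma~\ref{lem:pathspread}.

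\Step5 We expose $H_p$ and prove Theorems~\ref{thm:trees}
and~\ref{thm:general}.

\Step6 We show that the factor $\kappa$ disappears on average, and prove
Theorem~\ref{thm:paths}.

\subsection{Step 1: the embedding process}

Fix an ordering of a tight tree $T$ with $k$ edges. Write $n=v(H)$,
$\delta=\delta(H)$ and $M=r!|H|$. Give the vertices of $H$ independent
\emph{capacities}, uniform in $[0,1]$. Every vertex $z$ also has a
\emph{load} $\ell_z$, initially $0$. Its \emph{residual} is its capacity
minus its load.

At time $0$, let $\varphi|_{e_1}$ be a uniformly random one of the $M$
bijections from $e_1$ onto an edge of $H$. Then perform steps $i=2,\dots,k$.
In step $i$, put $F_i=\varphi(f_i)$, and call the unused vertices of
$N(F_i)$ \emph{candidates}. The loads of all candidates grow at unit speed
until one of them reaches its capacity. That candidate becomes
$\varphi(x_i)$. Loads are kept from one step to the next. The process
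\emph{fails} and stops if time $1$ is reached before the embedding is
complete. Otherwise it \emph{succeeds}.

Let $g_i$ be the time spent in step $i$, with $g_i=0$ if the step is never
started. Put $t_1=0$ and $t_i=g_2+\dots+g_i$. Then $t_k\le1$, and success
means $t_k<1$.

Let $\chi$ be an embedding of $T_j$ in $H$, and let $g=(g_2,\dots,g_j)$ be
positive with sum less than $1$. For a vertex $z$ outside the image of
$\chi$, define
\[
 \ell_z(\chi,g)=\sum_{2\le i\le j:\ z\in N(\chi(f_i))}g_i .
\]

\begin{proposition}\label{prop:density}
Given $\varphi|_{e_1}=\chi|_{e_1}$, the process embeds $T_j$ as $\chi$ with
durations $g$ with density
\begin{equation}\label{eq:density}
 \prod_{z\notin\operatorname{im}\chi}\big(1-\ell_z(\chi,g)\big)
\end{equation}
with respect to $dg_2\cdots dg_j$. Given this \emph{history} $(\chi,g)$, the
residuals of the unused vertices are independent, and that of $z$ is uniform
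in $(0,1-\ell_z(\chi,g))$.
\end{proposition}
\begin{proof}
This history occurs exactly when each unused $z$ has capacity greater than
$\ell_z(\chi,g)$, and each $\chi(x_i)$ has capacity equal to its load at the
end of step $i$. The latter load is $g_i$ plus a sum of earlier durations.
Hence the change of variables from these capacities to $g$ is triangular
with determinant $1$.
\end{proof}

Expression~\eqref{eq:density} depends on the ordering only through the
multiset of pairs $(f_i,g_i)$. By Proposition~\ref{prop:reroot}, we may
therefore start the process from any edge without changing this expression,
up to a relabelling of the durations.

\subsection{Step 2: changing the root}

Let $X_i(s)$ be the number of candidates whose residual at the start of step
$i$ is at most $s$.

\begin{lemma}\label{lem:window}
Let $2\le i\le k$, let $e\in T_{i-1}$ contain $f_i$, and let $\rho$ be a
bijection from $e$ onto an edge of $H$. For all $0<s<1$ and
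$J\subseteq\mathbb Z$,
\[
 \Prob\big[t_{i-1}\le1-s,\ \varphi|_e=\rho,\ X_i(s)\in J\big]
 \le\frac1M\,\Prob\big[\Bin(\deg\rho(f_i)-1,s)\in J\big].
\]
\end{lemma}
\begin{proof}
Fix $B\subseteq V(H)\setminus\rho(e)$. Consider the event that
$t_{i-1}\le1-s$, that $\varphi|_e=\rho$, and that $B$ is the set of all
unused vertices with residual at most $s$ at time $t_{i-1}$. By
Proposition~\ref{prop:density}, its probability is
\[
 \frac{s^{|B|}}M\sum_\chi\int_{g_2+\dots+g_{i-1}\le1-s}\
 \prod_{z\notin B\cup\operatorname{im}\chi}\big(1-s-\ell_z(\chi,g)\big)\,dg,
\]
where $\chi$ ranges over the embeddings of $T_{i-1}$ that extend $\rho$ and
avoid $B$. There are $i-2$ variables and $n-(r+i-2)-|B|$ factors. Rescaling
$g$ by $1-s$ turns this into
\[
 \frac{s^{|B|}(1-s)^{n-r-|B|}}M\sum_\chi\int_{g_2+\dots+g_{i-1}\le1}\
 \prod_{z\notin B\cup\operatorname{im}\chi}\big(1-\ell_z(\chi,g)\big)\,dg .
\]
Reorder $T_{i-1}$ to start with $e$. The last sum is then the probability
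that the process for $T_{i-1}$, started from $\rho$ with the vertices of $B$
deleted, succeeds. So it is at most $1$. Now sum over all $B$ with
$|B\cap N(\rho(f_i))|\in J$, noting that exactly one vertex of
$N(\rho(f_i))$ lies in $\rho(e)$.
\end{proof}

\begin{corollary}\label{cor:gaps}
For $2\le i\le k$ and $0<s<1$ we have
\[
 \Prob[g_i>s]\le(1-s)^{\delta-1},\qquad\E g_i\le\frac1{d(H)},\qquad
 \E[g_i\deg F_i]\le1,
\]
where $g_i\deg F_i=0$ if step $i$ is never started.
\end{corollary}
\begin{proof}
If $g_i>s$, then $t_{i-1}\le1-s$ and $X_i(s)=0$. Thus
$\Prob[g_i>s,\ \varphi|_e=\rho]\le(1-s)^{\deg\rho(f_i)-1}/M$. Integrating
over $s$ gives
$\E[g_i\mathbf 1_{\varphi|_e=\rho}]\le1/(M\deg\rho(f_i))$. All three bounds
follow by summing over $\rho$, since
$\sum_\rho1/\deg\rho(f_i)=(r-1)!\,|\partial H|=M/d(H)$.
\end{proof}

In particular,
\begin{equation}\label{eq:success}
 \Prob[\text{success}]\ge\E[1-t_k]\ge1-\frac{k-1}{d(H)},
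\end{equation}
which recovers Kalai's conjecture, essentially as in~\cite{KMW}.

Define the \emph{rate} of step $i$ as $\lambda_i=\sum_z1/(1-\ell_z)$, where
the sum is over its candidates and the loads are taken at time $t_{i-1}$.
The rate is determined by the history before step $i$. Call step $i$
\emph{early} if $t_{i-1}\le1-\eta$. Call the process \emph{typical} if
$g_i\le\tau$ for all $i$, and $|\lambda_i-\deg F_i|\le2\eta\deg F_i$ for all
early steps $i$.

\begin{proposition}\label{prop:typical}
If $\delta\ge k/(2r)$, then the process is typical with probability at least
$1-k^{-2}$.
\end{proposition}
\begin{proof}
Corollary~\ref{cor:gaps} gives $\Prob[g_i>\tau]\le k^{-9}$. Next, fix a
history for which step $i$ is early, and write $m=\deg F_i$. Then
$X_i(\eta)$ is a sum of independent indicators and has mean
$\eta\lambda_i$. By Chebyshev's inequality, it lies within
$2\sqrt{\eta\lambda_i}$ of its mean with probability at least $3/4$. Suppose
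that $|\lambda_i-m|>2\eta m$. Since $\eta^3m\to\infty$, we then have
$|X_i(\eta)-\eta m|\ge\eta^2m$ with conditional probability at least $3/4$.

By Lemmas~\ref{lem:window} and~\ref{lem:chernoff}, the probability that step
$i$ is early and has such a deviation of $X_i(\eta)$ is
$\exp(-\Omega(\eta^3k))$. So the same bound holds for the probability that
step $i$ is early and $|\lambda_i-m|>2\eta m$. A union bound over $i$
completes the proof.
\end{proof}

We also need that for every $I\subseteq e_1$ and every map $\psi$,
\begin{equation}\label{eq:root}
 \Prob[\varphi|_I=\psi]\le\delta^{-|I|}.
\end{equation}
To see this, resample the images of the vertices of $I$ one at a time, each
given the current images of the other $r-1$ vertices of $e_1$. This
preserves the uniform distribution, and each resampling is uniform over at
least $\delta$ vertices.

\begin{proof}[Proof of Lemma~\ref{lem:vertexspread}]
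By Proposition~\ref{prop:clean}, assume $\delta\ge k/(2r)$. Let $\mc G$ be
the event that the process is typical and $t_k\le1-\eps/3$. As
$\E t_k\le1/(1+\eps)$, Markov's inequality and
Proposition~\ref{prop:typical} give $\Prob[\mc G]\ge\eps/5$.

Any history before step $i$ that is compatible with $\mc G$ has
$\lambda_i\ge\delta/2$, and $1/(1-\ell_z)\le3/\eps$ for all $z$. Given such
a history, a particular candidate is chosen with probability at most
\[
 \frac3\eps\int_0^\infty\exp\big(-s(\lambda_i-3/\eps)\big)\,ds=O(1/k).
\]
Together with~\eqref{eq:root}, this gives
$\Prob[\mc G,\ \varphi|_I=\psi]\le(O(1)/k)^{|I|}$. Now condition on $\mc G$.
\end{proof}

\subsection{Step 3: prescribing part of the embedding}

Let $Q\subseteq T$, and let $\psi$ be an embedding of $Q$ in $H$. Call step
$i$ \emph{closed} if $e_i\in Q$, \emph{open} if $x_i\in V(Q)$ but
$e_i\notin Q$, and \emph{free} otherwise. If $\varphi$ extends $\psi$, then
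the faces $F_i$ of the closed steps are known in advance. This lets us move
their loads to the beginning of the process.

\begin{lemma}\label{lem:forced}
Let $\mc G$ be an event that implies success and is determined by
$(\varphi,g)$. Let $L$ be a set of open steps which, on $\mc G$, are early
and have rate at least $k/2$. Assume that $L=\emptyset$ or
$v(Q)\le\sqrt k$. Then, on the event
$\mc G\cap\{\varphi|_{V(Q)}=\psi\}$, the durations of the closed and open
steps have joint density at most
\[
 \delta^{-|V(Q)\cap e_1|}\exp\Big(-(\delta-v(Q)-r)_+\sum_{i\text{ closed}}g_i
 -\frac k3\sum_{i\in L}g_i\Big).
\]
\end{lemma}
\begin{proof}
The first factor comes from~\eqref{eq:root}. Condition on
$\varphi|_{e_1}=\rho$, where $\rho\cup\psi$ is a well-defined injection. Let
$Y$ be the image of $\rho\cup\psi$, so $|Y|\le v(Q)+r$. Fix the durations of
the closed and open steps.

Consider the following experiment, in which only vertices outside $Y$ have
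capacities and can be candidates. In a preliminary phase, for each closed
step $i$, add $g_i$ to the load of every vertex of
$N(\psi(f_i))\setminus Y$. Then go through the steps in order.
\begin{itemize}
\item In a closed step, map $x_i$ to $\psi(x_i)$ and add no load.
\item In an open step, add $g_i$ to the load of every candidate, and map
$x_i$ to $\psi(x_i)$.
\item Perform a free step as in the original process.
\end{itemize}
Abort if some load reaches its capacity in the preliminary phase or in an
open step, or if a free step has no candidate.

Let $\chi$ be an embedding of $T$ extending $\rho\cup\psi$, and take free
durations for which the sum of all durations is less than $1$. As in
Proposition~\ref{prop:density}, the experiment produces this outcome with
density~\eqref{eq:density}, since the final loads of the unused vertices are
unchanged. Sum over $\chi$ and integrate over the free durations. We find
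that, given $\rho$, the density we wish to bound equals the probability that
the experiment does not abort and has an outcome in $\mc G$.

The preliminary phase adds a total load of at least
$(\delta-|Y|)_+\sum_{i\text{ closed}}g_i$. Since $1-x\le\ee^{-x}$, the
experiment survives it with probability at most
$\exp\big(-(\delta-|Y|)_+\sum_{i\text{ closed}}g_i\big)$.

Now consider a step $i\in L$, reached with a history compatible with
$\mc G$. The candidates are those of the original process with the same
history, except for vertices of $Y$. Their loads $\ell'_z$ are at least as
large as in the original process. Since the step is early,
\[
 \sum_{z\text{ candidate}}\frac1{1-\ell'_z}\ge\lambda_i-\frac{|Y|}\eta\ge\frac k3 .
\]
The conditional probability of surviving step $i$ is therefore
$\prod_z\big(1-g_i/(1-\ell'_z)\big)_+\le\exp(-kg_i/3)$. Multiplying these
bounds proves the lemma.
\end{proof}

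\begin{proof}[Proof of Lemma~\ref{lem:treespread}]
By Proposition~\ref{prop:clean}, assume $\delta\ge k/(2r)$. Let $\mc G$ be
the event that the process succeeds and all durations are at most $\tau$.
By~\eqref{eq:success} and Proposition~\ref{prop:typical},
$\Prob[\mc G]\ge\eps/k-k^{-2}\ge\eps/(2k)$. Let $A$ be $\varphi(T)$
conditioned on $\mc G$.

Fix a nonempty $Q\subseteq T$ and an embedding $\psi$ of $Q$. The definition
of $\mc G$ is symmetric in the durations. So by the remark after
Proposition~\ref{prop:density}, we may assume that $e_1\in Q$ when we
compute $\Prob[\mc G,\ \varphi|_{V(Q)}=\psi]$. There are then $|Q|-1$ closed
steps and $u=v(Q)-|Q|-r+1$ open steps. Every component $Q'$ of $Q$ has at
least $|Q'|+r-1$ vertices, as each of its edges after the first brings a new
vertex. Hence
\[
 u\ge(r-1)(c(Q)-1)\ge2(c(Q)-1).
\]

Integrate the bound of Lemma~\ref{lem:forced} with $L=\emptyset$. Each open
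step contributes at most $\tau$. If $v(Q)+r\le\delta/2$, then each closed
step contributes at most $2/\delta$. Otherwise $|Q|\ge v(Q)/r=\Omega(k)$,
and the closed steps together contribute at most $1/(|Q|-1)!$, because their
durations sum to at most $1$. In both cases,
\[
 \Prob[\mc G,\ \varphi|_{V(Q)}=\psi]\le
 (2r/k)^r\,(O(1)/k)^{|Q|-1}\,\tau^{2(c(Q)-1)} .
\]
If $S\subseteq\varphi(T)$, then $\varphi^{-1}$ embeds $S$ in $T$. Sum the
last bound over the embeddings counted in~\eqref{eq:emb}, and divide by
$\Prob[\mc G]$. This gives
\[
 \Prob[S\subseteq A]\le(C_0\Delta/k)^{|S|}\,k^{c(S)+2-r}\,\tau^{2(c(S)-1)},
\]
which is the required bound.
\end{proof}

\subsection{Step 4: a better success probability}

\begin{proof}[Proof of Lemma~\ref{lem:pathspread}]
Run the process on the tight path in its natural order. Since $\delta\ge k$,
every step that is started has a candidate. Let $g_i^*$ be the least
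residual of a candidate at the start of step $i$, and put
\[
 \xi_i=-\sum_{z\text{ candidate}}\log\Big(1-\frac{g_i^*}{1-\ell_z}\Big),
\]
with the loads taken at time $t_{i-1}$. Given the history, $\ee^{-\xi_i}$ is
the continuous survival function of $g_i^*$ evaluated at $g_i^*$, so it is
uniform in $[0,1]$. For steps that are never started, let $\xi_i$ be a fresh
exponential variable of mean $1$. Then $\xi_2,\dots,\xi_k$ are independent
exponential variables of mean $1$.

Call $J\subseteq\{2,\dots,k\}$ \emph{simple} if it is a union of at most
$k/\log\log k$ intervals. There are $\ee^{o(k)}$ simple sets. Let $\mc E$ be
the event that the process is typical, that
$|\xi_2+\dots+\xi_j-(j-1)|\le\eta k$ for all $j$, and that
$\sum_{i\in J}\xi_i\le|J|+\gamma k/10$ for all simple $J$. By
Proposition~\ref{prop:typical} and Lemma~\ref{lem:chernoff},
$\Prob[\mc E]\ge1-2k^{-2}$.

Assume that $\mc E$ holds. An early step has $g_i\le\tau<\eta$, so it is
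completed and $g_i=g_i^*$. Also $g_i/(1-\ell_z)\le\tau/\eta\le\eta$ for each
candidate $z$. Hence every early step satisfies
\begin{equation}\label{eq:hazard}
 \xi_i=(1+O(\eta))\,\lambda_ig_i=(1+O(\eta))\,g_i\deg F_i,
\end{equation}
and in particular $g_i\le(1+O(\eta))\xi_i/k$. Thus $t_i\le i/k+O(\eta)$ for
every early step $i$. The steps that are not early have total duration at
most $\eta$. It follows that $\mc E$ implies:
\begin{enumerate}[\bf(P1)]
\item all durations are at most $\tau$;
\item every step $i\le k-k^{4/5}$ is early and has $\lambda_i\ge k/2$;
\item $\sum_{i\in J}g_i\le|J|/k+\gamma/5$ for every simple $J$.
\end{enumerate}
Let $\mc G$ be the event that the process succeeds and (P1)--(P3) hold. It
is determined by $(\varphi,g)$.

To bound $\Prob[\mc G]$, consider $X=\sum_ig_i\deg F_i$. We have
$\E X\le k-1$ by Corollary~\ref{cor:gaps}. Also $X\ge kt_k$, so $X\ge k$ if
the process fails. On $\mc E$ we have $X\ge k-O(\eta k)$. This follows
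from~\eqref{eq:hazard} if all steps are early, and from $t_k>1-\eta$
otherwise. Therefore
\[
 1\le\E[k-X]\le O(\eta k)\,\Prob[\mc G]+k\cdot2k^{-2},
\]
and $\kappa=1/\Prob[\mc G]=O(k^{3/4})$. Our random embedding is $\varphi$
conditioned on $\mc G$.

Fix $Q$ and $\psi$. We may assume that $\psi$ is an embedding of $Q$. We
integrate the bound of Lemma~\ref{lem:forced}. Each vertex
$x\in V(Q)\cap e_1$ contributes at most $1/k\le\min\{q,w_x\}$. Any other
vertex of $Q$ is placed in an open step if it is initial, and in a closed
step otherwise. By (P1), each open step contributes at most $\tau$. For (i)
we take $L=\emptyset$. For (ii), property (P2) lets us put in $L$ all open
steps that place a vertex $x\le k-k^{4/5}$, and each of these then
contributes at most $3/k$.

It remains to bound the contribution of the closed steps. Let $m$ be their
number.
\begin{itemize}
\item If $v(Q)\le0.6k$, then each contributes at most $1/(0.4k-r)\le q$.
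\item If $v(Q)>0.6k$ and $a(Q)\le k/\log\log k$, then the closed steps form
a simple set, and $m\ge v(Q)-(r-1)a(Q)-1\ge k/2$. By (P3), together they
contribute at most $(m/k+\gamma/5)^m/m!\le q^m$.
\item If $v(Q)>0.6k$ and $a(Q)>k/\log\log k$, then $m\ge k/(2r)$. Together
the closed steps contribute at most
$1/m!\le q^m(2r)^k\le q^m(\log k)^{a(Q)\log(2r)}$.
\end{itemize}
Dividing by $\Prob[\mc G]$ gives (i) and (ii).
\end{proof}

\subsection{Step 5: exposing the edges}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $A$ be given by Lemma~\ref{lem:treespread}, and put
$\nu(S)=\Prob[S\subseteq A]$. Recall that $D=2\ee r\Delta$, and let
\[
 y=2C_0\Delta/k,\qquad p_0=50D^2y=O(\Delta^3/k),\qquad m=\lceil\log^3k\rceil .
\]
By taking $C$ large, we may assume that $k$ is large and $2p_0\le1$. Let $W$
and $W'$ be independent copies of $H_{p_0}$. We show that $W\cup W'$
contains a copy of $T$ with probability at least $1/2$, and a.a.s.\ if
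$r\ge4$. This suffices, since $H_p$ can be coupled to contain
$\lfloor p/(2p_0)\rfloor$ independent copies of $W\cup W'$.

\emph{First round.} Splitting $S$ into components and
using~\eqref{eq:animals}, we get
\[
 \sum_{S\subseteq A,\ |S|\ge m}\nu(S)p_0^{-|S|}
 \le\frac{2^{-m}}\beta\sum_{S\subseteq A}\Big(\frac{2y}{p_0}\Big)^{|S|}\beta^{c(S)}
 \le\frac{2^{-m}}\beta\exp\Big(\beta k\sum_{s\ge1}\Big(\frac{Dy}{p_0}\Big)^s\Big)=o(1),
\]
because $\beta k=O(\log^2k)$. So the fragment $R$ of
Lemma~\ref{lem:fragment} a.a.s.\ has fewer than $m$ edges. Hence a.a.s.\ $W$
satisfies $\Prob[|R|<m\mid W]\ge1/2$. Fix such a $W$, and let $R^*$ have the
law of $R$ given $W$ and $|R|<m$. For nonempty $S$,
\begin{equation}\label{eq:star}
 \nu^*(S):=\Prob[S\subseteq R^*]\le2\nu(S)\le k^{3-r}y^{|S|}\beta^{c(S)-1}.
\end{equation}

\emph{Second round.} Apply Lemma~\ref{lem:fragment} to $R^*$ and $W'$. If
the new fragment is empty, then $W'$ contains a possible value of $R^*$, and
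so $W\cup W'$ contains a copy of $T$. We therefore need to bound
\[
 \Sigma=\sum_{\emptyset\ne S\subseteq R^*}\nu^*(S)p_0^{-|S|}.
\]
By~\eqref{eq:animals}, the sum of $(y/p_0)^{|S|}$ over the connected
$S\subseteq R^*$ is at most $m$. So the disconnected sets contribute at most
$\sum_{c\ge2}\beta^{c-1}m^c=o(1)$ to $\Sigma$. If $r\ge4$, then the
connected sets contribute at most $m/k=o(1)$, and we are done.

Let $r=3$. Call a connected $S\subseteq H$ \emph{heavy} if
$\nu^*(S)\ge(Dy)^{|S|}/m$. The connected sets that are not heavy contribute
at most $\sum_{s\ge1}(D/2)^s(Dy/p_0)^s\le1/50$ to $\Sigma$. For the heavy
sets,
\[
 \sum_{S\text{ heavy}}y^{|S|}\le m\,\E\Big[\sum_{S\subseteq R^*\text{ connected}}D^{-|S|}\Big]\le m^2 .
\]
By~\eqref{eq:star}, $R^*$ contains two vertex-disjoint heavy sets with
probability at most $\beta m^4=o(1)$.

Suppose that it does not. If $R^*$ contains a heavy set, let $S_0$ be a
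smallest one. Every heavy subset of $R^*$ with $s$ edges meets $V(S_0)$, and
$v(S_0)\le rs$. Hence the heavy sets contribute at most
\[
 \sum_{s\ge1}rs\Delta\,(D/2)^s(y/p_0)^s\le1/50 .
\]
Thus a.a.s.\ $\Sigma\le1/25+o(1)$. By Lemma~\ref{lem:fragment}, with $\mc A$
the family of values of $R^*$ for which this bound holds, the new fragment
is nonempty with probability at most $2/5+o(1)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $p_*=p_c(\mc F,K)$. Condition $K_{p_*}$ on containing a copy of a member
of $\mc F$, and let $A_0$ be one such copy. For every $r$-graph $S$,
\[
 \E\,\emb(S,A_0)\le2\,\E\,\emb(S,K_{p_*})\le2(k+r-1)^{v(S)}p_*^{|S|}.
\]
Given $A_0$, extend it to a tight tree with $k$ edges and embed this tree by
Lemma~\ref{lem:vertexspread}. Let $A$ be the image of $A_0$. For nonempty
$S\subseteq H$ we have $v(S)\le r|S|$, so
\[
 \Prob[S\subseteq A]\le(C/k)^{v(S)}\,\E\,\emb(S,A_0)\le(O(p_*))^{|S|}.
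\]
Now apply Theorem~\ref{thm:fknp}.
\end{proof}

\subsection{Step 6: the sharp threshold}

Let $r\ge3$, let $T$ be the tight path, and let $\varphi$ be given by
Lemma~\ref{lem:pathspread}. Put $A=\varphi(T)$ and
$\nu(S)=\Prob[S\subseteq A]$. Two edges of $T$ are consecutive exactly when
they share $r-1$ vertices. So the number of runs is preserved by embeddings,
and $a(S)$ is well defined for $S\subseteq A$.

We first count embeddings of $Q\subseteq T$ in $T$. Embed the runs from left
to right. The first edge of a run has at most $k\cdot r!$ placements if the
run starts a component, and at most $r\cdot r!$ otherwise. There are then at
most two ways to embed the rest of the run. With $C_1=2r\cdot r!$ we obtain
\begin{equation}\label{eq:embpath}
 \emb(Q,T)\le k^{c(Q)}C_1^{a(Q)}.
\end{equation}
If the image is to cover a given vertex $x$, then the first edge of some
component must be placed within distance $v(Q)$ of $x$. The number of such
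embeddings is therefore at most
\begin{equation}\label{eq:embcover}
 3v(Q)^2\,k^{c(Q)-1}C_1^{a(Q)}.
\end{equation}

The first $r-1\ge2$ vertices of a component of $Q$ are initial. Each further
run of that component provides another initial vertex, namely the second
largest vertex of its first edge. Thus $v(Q)-|Q|\ge2c(Q)+(a(Q)-c(Q))$. As
$\tau\le k\tau^2=\beta$, Lemma~\ref{lem:pathspread}(i)
and~\eqref{eq:embpath} give
\begin{equation}\label{eq:crude}
 \nu(S)\le\kappa\,q^{|S|}\beta_1^{a(S)},\qquad\text{where}\quad
 \beta_1=C_1\beta(\log k)^{\log(2r)}=\frac{(\log k)^{O(1)}}k .
\end{equation}
For $r=3$, the factor $\kappa$ and the logarithms in this bound are too
costly. The next proposition shows that they disappear on average. The
reason is that $\kappa$ is paid only once when many disjoint parts of the
path are prescribed together.

\begin{proposition}\label{prop:moment}
Let $p_0=(1+\gamma)q$. Then $\E\sum_{S\subseteq A}\nu(S)p_0^{-|S|}=O(1)$.
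\end{proposition}
\begin{proof}
Let $m=\lceil(\beta_1k)^2\rceil=(\log k)^{O(1)}$. A set $S\subseteq A$ is
determined by the positions and lengths of its runs. So by~\eqref{eq:crude},
the sets with $|S|>m$ contribute at most
\[
 \kappa(1+\gamma)^{-m/2}\exp\Big(\beta_1k\sum_{s\ge1}(1+\gamma)^{-s/2}\Big)=o(1).
\]

We turn to the smaller sets. Let $\mc P$ be the set of pairs
$\pi=(Q,\iota)$, where $Q\subseteq T$, $1\le|Q|\le m$, and $\iota$ is an
embedding of $Q$ in $T$. With $\varphi'$ an independent copy of $\varphi$,
define
\[
 Z_\pi=p_0^{-|Q|}\,\Prob\big[\varphi'\circ\iota=\varphi|_{V(Q)}\ \big|\ \varphi\big],
 \qquad Z=\sum_{\pi\in\mc P}Z_\pi .
\]
The sets with $1\le|S|\le m$ contribute exactly $Z$. We need to show that
$\E Z=O(1)$, and we do so using three estimates.

First, we claim that
\begin{equation}\label{eq:Lambda}
 \Lambda:=\sum_{Q\subseteq T}p_0^{-|Q|}\,b(Q)\,k^{c(Q)}C_1^{a(Q)}=O(1).
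\end{equation}
The summand is multiplicative over components, so $\log\Lambda$ is at most
the same sum over the connected $Q$. Suppose that $Q$ is connected, starts
with $e_i$, and has $a$ runs. Then
$b(Q)\le q^{|Q|}w_iw_{i+1}\tau^{a-1}$. Each run after the first has at most
$r$ possible starting points given the previous run. Summing
$(1+\gamma)^{-|Q|}$ over the lengths of the runs gives at most
$\gamma^{-a}$. Hence
\[
 \log\Lambda\le k\sum_{i=1}^kw_iw_{i+1}\sum_{a\ge1}(C_1/\gamma)^a(r\tau)^{a-1}
 =O\big(k\cdot(k^{-1}+k^{4/5}\tau^2)\big)=O(1).
\]

Second, no vertex $x$ of $T$ accounts for much of $Z$. By
Lemma~\ref{lem:pathspread}(ii), $Z_\pi\le\kappa p_0^{-|Q|}b(\iota(Q))$.
Reindex the pairs by the bijection
$(Q,\iota)\mapsto(\iota(Q),\iota^{-1})$, and use~\eqref{eq:embcover}
and~\eqref{eq:Lambda}. For every value of $\varphi$ we get
\begin{equation}\label{eq:local}
 \sum_{\pi:\ x\in V(Q)}Z_\pi\le\frac{3(rm)^2\kappa\Lambda}k=k^{-1/4+o(1)}.
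\end{equation}

Third, let $j=\lceil\log k\rceil$, and take pairs
$\pi_l=(Q_l,\iota_l)\in\mc P$, $1\le l\le j$, with $Q_1,\dots,Q_j$ pairwise
vertex-disjoint. The union of the $Q_l$ has at most $jrm\le\sqrt k$
vertices. Applying Lemma~\ref{lem:pathspread}(ii) to this union gives
\begin{align}
 \E\prod_{l=1}^jZ_{\pi_l}
 &=\sum_{\psi_1,\dots,\psi_j}\Prob\big[\varphi|_{V(Q_l)}=\psi_l\text{ for all }l\big]
 \prod_{l=1}^jp_0^{-|Q_l|}\,\Prob[\varphi'\circ\iota_l=\psi_l]\notag\\
 &\le\kappa\prod_{l=1}^jp_0^{-|Q_l|}\,b(Q_l),\label{eq:disjoint}
\end{align}
since $\sum_{\psi_l}\Prob[\varphi'\circ\iota_l=\psi_l]=1$ for each $l$.

Now sum over all such $j$-tuples. By~\eqref{eq:embpath}, the right-hand
sides of~\eqref{eq:disjoint} add up to at most $\kappa\Lambda^j$. For the
left-hand sides, choose the pairs one at a time. By~\eqref{eq:local}, the
pairs that meet those already chosen contribute at most
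$jrm\cdot k^{-1/4+o(1)}\le1$ to $Z$. So the sum of $\prod_lZ_{\pi_l}$ over
all such tuples is at least $(Z-1)_+^j$. We conclude that
$\E(Z-1)_+^j\le\kappa\Lambda^j$. By Jensen's inequality,
$\E Z\le1+\kappa^{1/j}\Lambda\le1+\ee\Lambda=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $p_1=(1+\gamma)^2q$ and $p_2=\gamma/k$, so that
$p_1+p_2\le(\ee+\eps)/k$. Let $W$ and $W'$ be independent and distributed as
$H_{p_1}$ and $H_{p_2}$. It suffices to find the path in $W\cup W'$.

Apply Lemma~\ref{lem:fragment} to $A$ and $W$, and put
$h=\lceil\log\log k\rceil$. By Proposition~\ref{prop:moment}, the fragment
$R$ satisfies $\Prob[|R|\ge h]=O((1+\gamma)^{-h/2})=o(1)$. If $|R|<h$, then
by~\eqref{eq:crude},
\[
 \sum_{\emptyset\ne S\subseteq R}\nu(S)p_2^{-|S|}
 \le\kappa\beta_1(1+q/p_2)^h=k^{-1/4+o(1)}.
\]
Condition on $W$, and recall that $\Prob[S\subseteq R\mid W]\le\nu(S)$.
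Apply Lemma~\ref{lem:fragment} to $R$ and $W'$, with $\mc A$ the family of
sets of size less than $h$. Averaging over $W$, the new fragment is nonempty
with probability at most $\Prob[|R|\ge h]+k^{-1/8+o(1)}=o(1)$. When it is
empty, $W\cup W'$ contains a tight path with $k$ edges.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

We have shown that for $r\ge3$ and trees of bounded degree, the conclusion
of Kalai's conjecture survives down to the order of probability that the
complete hypergraph requires. For tight paths under a minimum codegree
condition, even the constant agrees.

We have not proved Theorem~\ref{thm:paths} under the weaker hypothesis
$d(H)\ge k$. There, Theorem~\ref{thm:trees} gives only the order of the
threshold. In an irregular host, the process may pass through many
consecutive faces of small codegree, and such stretches need not exist in
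$H_p$ for $p$ close to $\ee/k$. Is $\ee/k$ still the correct bound?

The factor $\Delta^3$ in Theorem~\ref{thm:trees} is unlikely to be optimal.
More generally, one may ask whether the logarithm in
Theorem~\ref{thm:general} and the slack in its codegree condition can both
be removed. Up to a constant factor, this would answer the last question
of~\cite{GNS} for every property generated by tight trees.

Finally, our exact results do not cover graphs. A tight tree with $s$ edges
has $s+r-1$ vertices. For $r\ge3$, the resulting spare factor $k^{r-2}$ pays
for conditioning on the success of the process. For $r=2$ there is no such
factor, and the method yields only Theorem~\ref{thm:general}. It would be
interesting to know whether Lemma~\ref{lem:vertexspread} holds as soon as
$d(H)\ge k$.

\end{document}
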